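\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\varrho}

\begin{document}

\title{Bodies with three protruding corners in subsonic potential flow:
a short proof of nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Elling's theorem that a body with three or more
protruding corners admits no nonzero uniformly subsonic potential flow of a
$\gamma$-law gas with $\gamma>1$, and no nonzero incompressible potential flow
with bounded velocity. The proof reduces every such flow to the explicit flow
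around a circle. It uses no boundary regularity, so the theorem extends from
piecewise analytic bodies to all compact connected ones.
\end{abstract}

\section{Introduction}

Let a bounded obstacle be placed in a steady two-dimensional stream. A corner
of the obstacle is \emph{protruding} if the fluid occupies an angle of more than
$180^\circ$ there. Potential flow tends to have infinite speed at such a corner.
For an airfoil with one sharp edge the Kutta--Joukowsky choice of circulation
removes the singularity; the subsonic version of this theory is due to
Shiffman, Bers, Finn and Gilbarg \cite{shiffman,bers,finn-gilbarg}.

Bodies with several corners were studied by Elling. With two corners, subsonic
flow is possible for some shapes and impossible for others \cite{elling-two}.
For polygons he excluded bounded-velocity incompressible flows by the
nonplanarity of the graph $K_{3,3}$, and low-Mach flows by reduction to that
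case \cite{elling-polygon}. In \cite[Theorem 1]{elling-analytic} he excluded all
nonzero uniformly subsonic flows around piecewise analytic bodies with at least
three protruding corners. That proof, the only one known to us, determines the
zero set of the stream function. It needs analyticity of the flow up to the
boundary, the far-field expansion, the local branching of the zero set, and a
global argument that follows each branch to its end.

Here none of these four steps is needed. The density of a subsonic
$\gamma$-law flow varies by a factor of at most $\sqrt e$, so the stream
function becomes harmonic after a $\sqrt e$-quasiconformal change of variables.
A conformal map then turns the body into a disk. Because $\sqrt e<2$, the new
stream function grows less than quadratically, and this identifies it as the
classical flow around a circle. That flow has at most two stagnation points on
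the circle, and each protruding corner requires one of its own.

Quasiconformal maps are a classical tool in subsonic flow, and the idea of using
them to compare with incompressible flow goes back to Bers
\cite{bers,bers-book}; the last remark of \cite{elling-analytic} suggests that
Bers's methods might apply to less regular data. Alessandrini and Magnanini
\cite{alessandrini-magnanini} used such changes of variables to count critical
points. The barrier in Proposition \ref{prop:corner} is Elling's
\cite{elling-two,elling-analytic}, and the proof ends with the length--area
argument from the theory of conformal maps \cite[Chapter 2]{pommerenke}. Our
contribution is to combine these through the bound $\sqrt e<2$, which replaces
all analysis at infinity.

Section \ref{sec:equations} contains the equations and the density bound.
Section \ref{sec:regularity} fixes the setting and states the textbook results
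we use. Section \ref{sec:local} treats a single corner. In section
\ref{sec:global} we pass to the circle and prove Theorem \ref{th:main}.

\section{Equations}
\label{sec:equations}

The density $\dens$ and velocity $v$ of a steady potential flow satisfy
\[
  \nabla\cdot(\dens v)=0,\qquad \nabla\times v=0 .
\]
For the pressure law $P=\dens^\gamma$, $\gamma>1$, the sound speed $c$ is given
by $c^2=\gamma\dens^{\gamma-1}$, and the Mach number is $M=|v|/c$. Bernoulli's
law reads
\[
  \frac{|v|^2}{2}+\frac{c^2}{\gamma-1}=\frac{\gamma\dens_0^{\gamma-1}}{\gamma-1},
\]
where the constant $\dens_0$ is the density at rest. Dividing by
$c^2/(\gamma-1)$ gives
$(\dens_0/\dens)^{\gamma-1}=1+\frac{\gamma-1}{2}M^2\le e^{(\gamma-1)M^2/2}$.
Therefore every subsonic flow obeys
\begin{equation}\label{eq:density}
  1\le\frac{\dens_0}{\dens}\le K:=\sqrt e<2 .
\end{equation}

The stream function $\psi$ is defined by $\dens v=(\psi_y,-\psi_x)$. By
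Bernoulli's law $d(\dens|v|)/d|v|=\dens(1-M^2)$, so in the subsonic range
$\dens$ is a smooth function of $|\nabla\psi|^2$. The condition
$\nabla\times v=0$ becomes
\begin{equation}\label{eq:div}
  \nabla\cdot(\dens^{-1}\nabla\psi)=0 .
\end{equation}
The map $\nabla\psi\mapsto\dens^{-1}\nabla\psi$ has Jacobian matrix
$A/(\dens(1-M^2))$, where $A=I-c^{-2}vv^T$ has eigenvalues $1-M^2$ and $1$.
Thus smooth solutions satisfy
\begin{equation}\label{eq:nondiv}
  A:\nabla^2\psi=\sum_{j,k}A_{jk}\,\partial_j\partial_k\psi=0 .
\end{equation}
For incompressible flow we set $\dens=\dens_0$, $M=0$ and $A=I$. Then
\eqref{eq:density}--\eqref{eq:nondiv} still hold, and both cases can be treated
at once.

\section{Regularity}
\label{sec:regularity}

We identify the plane with $\C$ and write $z=x+iy$.

\begin{definition}\label{def:setting}
A \emph{body} is a compact connected set $B\subset\C$ with more than one point.
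The \emph{fluid domain} $\Omega$ is the unbounded component of
$\C\setminus B$.\footnote{In \cite{elling-analytic} the complement of $B$ is
tacitly taken to be connected. Sealed cavities must be disregarded: whatever
their shape, $\psi$ vanishes in them by the maximum principle, and they have no
effect on the outer flow.}
A \emph{protruding sector} is an open circular sector contained in $\Omega$,
with angle greater than $\pi$ and vertex on $\partial\Omega$. Its vertex is a
\emph{protruding corner}.

A \emph{flow} is a weak solution $\psi$ of \eqref{eq:div} in $\Omega$,
compressible or incompressible, such that $\nabla\psi\in L^\infty(\Omega)$,
$\operatorname{ess\,sup}M<1$, and $\psi(z)\to0$ as $z$ tends to any point of
$\partial\Omega$. It is \emph{nonzero} if $\psi\not\equiv0$.
\end{definition}

So ``flow'' covers the two classes in \cite{elling-analytic}: uniformly subsonic
flows, and incompressible flows with bounded velocity.

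The values of $\nabla\psi$ lie in a closed disk on which \eqref{eq:div} has
smooth coefficients and is uniformly elliptic. By standard interior regularity
(difference quotients, the De Giorgi--Nash theorem and Schauder estimates
\cite[Chapters 6 and 8]{gilbarg-trudinger}), $\psi$ is smooth in $\Omega$ and
satisfies \eqref{eq:nondiv}. At the boundary we need only the bound
\begin{equation}\label{eq:lip}
  |\psi(z)|\le\|\nabla\psi\|_\infty\,\dist(z,\partial\Omega),
\end{equation}
obtained by integrating along the segment from $z$ to a nearest boundary point.

We also use three basic facts about the Beltrami equation
\cite[Sections 5.3, 5.5 and 3.10]{aim}. Let $\mu:\C\to\C$ be measurable with
$|\mu|\le\frac{K-1}{K+1}$.
\begin{enumerate}
\item[(Q1)] (Measurable Riemann mapping theorem.) There is a homeomorphism $f$
  of $\C$ onto $\C$, of class $W^{1,2}_{\rm loc}$, with $f(0)=0$ and
  $f_{\bar z}=\mu f_z$ almost everywhere. Such an $f$ is called
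  $K$-quasiconformal.
\item[(Q2)] (Factorization.) If $F\in C^1(U)$ solves $F_{\bar z}=\mu F_z$ in a
  domain $U$, then $F\circ f^{-1}$ is holomorphic in $f(U)$.
\item[(Q3)] (H\"older estimate.) $K$-quasiconformal maps are locally H\"older
  continuous with exponent $1/K$. For the map $1/f(1/z)$ at the origin, this
  says that $|z|\le C|f(z)|^K$ for large $|z|$.
\end{enumerate}

\section{Local structure at a corner}
\label{sec:local}

\begin{proposition}\label{prop:corner}
The stream function of a flow has a zero in every protruding sector.
\end{proposition}

\begin{proof}
Otherwise $\psi$ has one sign in the sector, say $\psi>0$. Take polar
coordinates at the vertex, with $\theta=0$ on the bisector. Choose a smaller
sector $S=\{0<r<R,\ |\theta|<\alpha\}$, with $\pi/2<\alpha<\pi$, such that
$\psi>0$ on $\overline S\setminus\{0\}$. Put $\delta=-\cos\alpha>0$ and
\[
  u_\epsilon=r^{1-\epsilon}(\cos\theta+\delta).
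\]
Let $\mathcal A$ be the compact set of symmetric matrices with eigenvalues in
$[\lambda,1]$, where $\lambda=1-\sup M^2>0$. The Hessian of $u_0=x+\delta r$ has
eigenvalues $0$ and $\delta/r$. Hence $A:\nabla^2u_0\ge\delta\lambda$ on the
unit circle for all $A\in\mathcal A$. By continuity there is an
$\epsilon\in(0,1)$ such that $A:\nabla^2u_\epsilon>0$ on the unit circle for all
$A\in\mathcal A$. By homogeneity the same holds for every $r>0$.

The function $u_\epsilon$ vanishes on the two straight sides of $S$, and $\psi$
has a positive minimum on the arc. So $\kappa u_\epsilon\le\psi$ on $\partial S$
for some $\kappa>0$. By \eqref{eq:nondiv} we have
$A:\nabla^2(\kappa u_\epsilon-\psi)>0$ in $S$, which rules out an interior
maximum. Thus $\psi\ge\kappa u_\epsilon$ in $S$. On the bisector this gives
$\psi\ge\kappa r^{1-\epsilon}$, contradicting \eqref{eq:lip} as $r\to0$.
\end{proof}

\section{Global structure of the flow}
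\label{sec:global}

Let $E=\{\zeta\in\C:|\zeta|>1\}$.

\begin{proposition}\label{prop:circle}
For every flow there are a homeomorphism $f$ of $\C$, a conformal map $g$ of
$f(\Omega)$ onto $E$ with $g(\infty)=\infty$, and real numbers $a,b_1,b_2$ with
the following property. If $\chi=g\circ f$, then $h=\psi\circ\chi^{-1}$ is given
by
\begin{equation}\label{eq:circle}
  h(re^{i\theta})=a\log r+\Big(r-\frac1r\Big)(b_1\cos\theta+b_2\sin\theta).
\end{equation}
\end{proposition}

\begin{proof}
Regard $v$ as a complex number, so that $\dens v=\psi_y-i\psi_x$. In any disk
contained in $\Omega$ choose a potential $\phi$ with $\nabla\phi=v$, and set
$F=\dens_0\phi+i\psi$. Then
\[
  2F_{\bar z}=(\dens_0-\dens)\,v,\qquad 2F_z=(\dens_0+\dens)\,\bar v .
\]
So $F_{\bar z}=\mu F_z$, where we define
\[
  \mu=\frac{\dens_0-\dens}{\dens_0+\dens}\cdot\frac{v}{\bar v}
\]
at the points of $\Omega$ with $v\ne0$, and $\mu=0$ in the rest of $\C$. By
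\eqref{eq:density}, $|\mu|\le\frac{K-1}{K+1}$. Take $f$ from (Q1).

The set $f(\Omega)\cup\{\infty\}$ is a component of the complement, in the
Riemann sphere, of the nondegenerate continuum $f(B)$. It is therefore simply
connected, and the Riemann mapping theorem provides $g$. By (Q2), $h$ is locally
the imaginary part of the holomorphic function $F\circ f^{-1}\circ g^{-1}$, so
$h$ is harmonic in $E$.

Since $\chi$ extends to a homeomorphism
$\Omega\cup\{\infty\}\to E\cup\{\infty\}$,
\begin{equation}\label{eq:proper}
  |\chi(z)|\to1\quad\Longleftrightarrow\quad\dist(z,\partial\Omega)\to0 .
\end{equation}
With \eqref{eq:lip} this shows that $h\to0$ uniformly as $r\to1$. The $n$-th
Fourier coefficient $h_n(r)$ of $h(re^{i\theta})$ solves
$r^2h_n''+rh_n'=n^2h_n$ and tends to $0$ as $r\to1$. Hence it is a multiple of
$r^{|n|}-r^{-|n|}$ if $n\ne0$, and of $\log r$ if $n=0$.

Finally, by \eqref{eq:lip}, (Q3) and the fact that $g$ has a simple pole at
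infinity,
\[
  |h(\chi(z))|=|\psi(z)|\le C_1|z|\le C_2|f(z)|^K\le C_3|\chi(z)|^K
  \quad\text{for large $|z|$.}
\]
As $K<2$, all $h_n$ with $|n|\ge2$ vanish. What remains is \eqref{eq:circle}.
\end{proof}

\begin{theorem}\label{th:main}
If a body has three or more protruding corners, then there is no nonzero
uniformly subsonic potential flow around it, for any $\gamma>1$, and no nonzero
incompressible potential flow with bounded velocity.
\end{theorem}

\begin{proof}
Suppose $\psi$ is a nonzero flow, and apply Proposition \ref{prop:circle}. Then
$a,b_1,b_2$ are not all zero, so the set
\[
  Z=\{e^{i\theta}:a+2b_1\cos\theta+2b_2\sin\theta=0\}
\]
has at most two points. Dividing \eqref{eq:circle} by $\log r$ and letting
$r\to1$, we see that the zeros of $h$ in $E$ can accumulate on the unit circle
only at points of $Z$.

Choose protruding sectors $S_1,S_2,S_3$ at three different corners, small enough
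to have disjoint closures. By Proposition \ref{prop:corner}, applied with
shrinking radii, each $S_j$ contains zeros of $\psi$ converging to its vertex.
Their images under $\chi$ are zeros of $h$, and by \eqref{eq:proper} they
accumulate on the unit circle. So the closure of each $\chi(S_j)$ meets $Z$.
Two of these closures, say those of $\chi(S_1)$ and $\chi(S_2)$, must contain
the same point $\zeta_0\in Z$.

The sets $\chi(S_1)$ and $\chi(S_2)$ are connected and come arbitrarily close to
$\zeta_0$. Hence there is a $t_0\in(0,1)$ such that both meet the arc
\[
  \Gamma_t=\{\zeta\in E:|\zeta-\zeta_0|=t\}
\]
for every $t\in(0,t_0)$. With $G=g^{-1}$, the curve $G(\Gamma_t)$ then meets
both $f(S_1)$ and $f(S_2)$. These two sets lie at a distance $d>0$ from each
other, because $f(\overline{S_1})$ and $f(\overline{S_2})$ are compact and
disjoint. By the Cauchy--Schwarz inequality,
\[
  d^2\le\Big(\int_{\Gamma_t}|G'|\,ds\Big)^2\le2\pi t\int_{\Gamma_t}|G'|^2\,ds .
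\]
Consequently the image of $E\cap\{|\zeta-\zeta_0|<t_0\}$ under $G$ has area
\[
  \int_0^{t_0}\!\!\int_{\Gamma_t}|G'|^2\,ds\,dt
  \ \ge\ \int_0^{t_0}\frac{d^2}{2\pi t}\,dt=\infty .
\]
But this image is bounded, since $g(\infty)=\infty$. This contradiction proves
the theorem.
\end{proof}

\begin{remark}
Two corners are possible: a uniform stream passes along a flat plate
undisturbed. The growth threshold in Proposition \ref{prop:circle} is also
sharp. The cross $[-1,1]\cup[-i,i]$ has four protruding corners, and the
harmonic function $\psi=xy$ vanishes on it and has bounded gradient near it, but
grows quadratically at infinity.
\end{remark}

\begin{remark}
The $\gamma$-law was needed only for the bound $K<2$. Consider any smooth
pressure law with $P'>0$, and a smooth uniformly subsonic flow whose density
lies between positive constants. It is classical that the velocity, and hence
the density, has a limit at infinity \cite{bers,finn-gilbarg}. Use the limiting
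density in place of $\dens_0$ in the definitions of $F$ and $\mu$. Then
$\sup|\mu|<1$ and $\mu\to0$ at infinity, so $f$ is $\frac32$-quasiconformal
outside a large disk. Since the H\"older estimate is local, (Q3) gives
$|z|\le C|f(z)|^{3/2}$ for large $|z|$, and the rest of the proof is unchanged.
Thus neither the boundary nor the equation of state has to be analytic.
\end{remark}

\end{document}
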